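\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\let\epsilon\varepsilon

\begin{document}

\title{Optimal regularity of the entry-exit map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity at $\epsilon=0$ of the return map of $\dot x=\epsilon f(x,z,\epsilon)$, $\dot z=g(x,z,\epsilon)z^m$. For all $m$ and $N$ we find the least differentiability of $f$ and $g$ that makes this map a $C^N$ function of its natural variables. It is $N$ for $m=1$ and $2N-1$ for $m=2$; the earlier bounds were $N+1$ and $3N+3$. For smooth systems we give a necessary and sufficient condition for the absence of logarithms. For analytic systems we prove that the expansion is Gevrey-1 in $\epsilon$, and that this cannot be improved.
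\end{abstract}

\maketitle

\section{Introduction}

We study the slow-fast system
\begin{equation}\label{sys}
\dot x=\epsilon f(x,z,\epsilon),\qquad \dot z=g(x,z,\epsilon)z^m,
\end{equation}
where $x\in\mathbb R^n$, $z\in\mathbb R$, and $m\ge1$ is an integer. Parameters may be included among the components of $x$. Let $X(\tau,x_0)$ be the flow of $x'=f(x,0,0)$, and fix $z_0>0$. Suppose that for $x_0=x_0^*$ the function
\[
\tau\mapsto\int_0^\tau g(X(\sigma,x_0),0,0)\,d\sigma
\]
has a first positive zero $\tau_1$. Put $p_0(x_0)=X(\tau_1,x_0)$, and assume that
\begin{equation}\label{signs}
g(x_0,z,0)<0<g(p_0(x_0),z,0)\quad\text{for }0\le z\le z_0 .
\end{equation}
These conditions persist in a small ball $I_0$ about $x_0^*$. For small $\epsilon>0$, the orbit through $(x_0,z_0)$ falls toward $z=0$, follows the slow flow, and comes back to $z=z_0$ at a point $p(x_0,\epsilon)$ near $p_0(x_0)$. We set $p(x_0,0)=p_0(x_0)$. When $n=1$ and $f>0$, $p_0$ is the classical entry-exit function \cite{benoit,schecter,dem}.

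De Maesschalck and Schecter \cite{ds} used blow-up to study $p$ for $n=1$ and $C^\infty$ coefficients. For $m=1$ they proved that $p$ is $C^\infty$. For $m=2$ they proved that $p$ is a $C^\infty$ function of $(x_0,\epsilon,\epsilon\log\epsilon)$, and that the logarithm is absent if $g/f$ is independent of $z$ to infinite order at $z=0$. They also obtained a $C^N$ function of these three variables from $C^{3N+3}$ coefficients. For $m=1$, Hsu \cite{hsu} obtained a $C^N$ return map from $C^{N+1}$ coefficients.

Wang and Zhang \cite{wz} studied the smoothness of the return map in more degenerate problems. We have not been able to consult their text; to our knowledge it treats higher powers of $z$ with smooth coefficients. Several slow variables are considered in \cite{hr}. Planar systems of a more general form, not covered here, are treated in \cite{hk,lu}. Expansions of transition maps near manifolds of saddles of smooth vector fields are found in \cite{duignan}.

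Our purpose is to find the exact regularity of $p$. For $m\ge2$ we write
\[
q=m-1,\qquad \delta=\epsilon^{1/q},\qquad v=\epsilon\log\epsilon .
\]

\begin{thm}\label{th:main}
Let $m,N\ge1$, and let $f$ and $g$ be $C^r$, where
\[
r=r(m,N)=\begin{cases}
N&\text{if $m=1$ or $N<m-1$},\\[2pt]
N+\left\lfloor \frac{N}{m-1}\right\rfloor+m-3&\text{otherwise}.
\end{cases}
\]
For $I_0$ and $\epsilon_0$ small enough, the following hold.
\begin{enumerate}
\item The first return map $p$ is defined and continuous on $I_0\times[0,\epsilon_0)$.
\item If $m=1$, then $p$ is $C^N$. If $m\ge2$, then $p(x_0,\epsilon)=\tilde p(x_0,\delta,v)$ for a $C^N$ function $\tilde p$.
\end{enumerate}
The number $r(m,N)$ is optimal. For every $\lambda<1$ there is a planar system with $f=1$ and $g\in C^{r-1,\lambda}$ for which (2) fails.
\end{thm}

In particular $r(2,N)=2N-1$. Thus $C^1$ coefficients give a $C^1$ function $\tilde p$, where \cite{ds} requires $C^6$.

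For $m\ge2$ the theorem is derived from an expansion of $p$. For an integer $r\ge0$ put
\[
\phi_r=\begin{cases}
\epsilon^{r/q}&\text{if }r<q,\\
\epsilon^{(r+1)/m}&\text{if $r\ge q$ and $m\nmid r+1$},\\
\epsilon^{(r+1)/m}|\log\epsilon|&\text{if }m\mid r+1.
\end{cases}
\]
Let $\Lambda_r$ be the finite set of pairs $(i,j)$ of nonnegative integers such that $\phi_r=O(\delta^iv^j)$.

\begin{thm}\label{th:exp}
Let $m\ge2$, and let $f$ and $g$ be $C^r$, $r\ge1$. There are functions $c_{ij}(x_0)$, $(i,j)\in\Lambda_r$, of class $C^a$ whenever $(i,j)\in\Lambda_{r-a}$, such that
\begin{equation}\label{exp}
(\epsilon\partial_\epsilon)^b\Big(\partial_{x_0}^\alpha p-\sum_{(i,j)\in\Lambda_{r-|\alpha|}}\partial^\alpha c_{ij}\,\delta^iv^j\Big)=o(\phi_{r-|\alpha|})
\end{equation}
for $|\alpha|+b\le r$, uniformly on $I_0$. The exponent of $\epsilon$ in $\phi_r$ cannot be increased.
\end{thm}

For $C^\infty$ systems we obtain a formal series $\hat p=\sum c_{ij}\delta^iv^j$. The next result describes its dependence on $v$.

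\begin{thm}\label{th:smooth}
Let $m\ge2$, and let $f$ and $g$ be $C^\infty$. Then $\tilde p$ can be chosen $C^\infty$. There are vector fields $V^-$ near $x_0^*$ and $V^+$ near $p_0(x_0^*)$, formal in $\epsilon$, such that
\begin{gather*}
\hat p=\exp(vV^+)\circ\hat p|_{v=0}\circ\exp(-vV^-),\\
V^\pm=-\frac1{q\cdot q!}\,\partial_z^q(f/g)(x,0,0)+O(\epsilon).
\end{gather*}
The following are equivalent:
\begin{enumerate}
\item $p$ is a $C^\infty$ function of $(x_0,\delta)$;
\item $c_{i1}\equiv0$ for all $i$;
\item $\hat p|_{v=0}$ carries $V^-$ to $V^+$.
\end{enumerate}
\end{thm}

We do not claim the existence of a smooth $\tilde p$ as new; see \cite{ds,wz}. The flatness hypothesis of \cite{ds} forces $V^\pm=0$, and so is a special case of (3).

One might expect $\tilde p$ to be analytic when $f$ and $g$ are. This is false, and the correct statement is the following.

\begin{thm}\label{th:an}
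Let $m\ge2$, and let $f$ and $g$ be real analytic. Then $\tilde p$ can be chosen holomorphic for $(x_0,v)$ in a complex neighborhood of $(x_0^*,0)$ and $\delta$ in a sector $\Sigma=\{0<|\delta|<\delta_0,\ |\arg\delta|<\pi/4q\}$, in such a way that
\begin{equation}\label{gev}
\Big|\tilde p-\sum_{i<I}c_i(x_0,v)\delta^i\Big|\le C^{I+1}\,\Gamma(1+I/q)\,|\delta|^I\quad\text{for all }I\ge0,
\end{equation}
with holomorphic $c_i$. For the system
\begin{equation}\label{airy}
\dot x=\epsilon,\qquad \dot z=\tfrac1q(x+z^q)z^m,
\end{equation}
no bound $|c_i|\le C^{i+1}\Gamma(1+i/q)^\sigma$ with $\sigma<1$ holds on a complex neighborhood of $(x_0^*,0)$. In particular, no choice of $\tilde p$ is analytic.
\end{thm}

Section \ref{sec:bu} reduces the problem, as in \cite{ds}, to a passage by resonant saddles, and settles the case $m=1$. Section \ref{sec:an} treats this passage for analytic systems by Neishtadt's averaging scheme \cite{neishtadt}; Gevrey estimates for a single planar resonant saddle are classical, see \cite{teyssier}. In Section \ref{sec:fin} a $C^r$ system is compared with its Taylor polynomial, separately on each half of the passage. Comparing two flows in this way goes back to Nelson's treatment of Sternberg's theorem \cite{nelson}. Section \ref{sec:ex} contains the examples that prove optimality.

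\section{Blow-up}\label{sec:bu}

Throughout, maps are composed and inverted in their first argument, the other arguments being parameters.

\subsection{Affine coordinates}
Let $m\ge2$. In the affine chart $\epsilon=sz^q$ of the blow-up of $z=\epsilon=0$, and in the slow time, \eqref{sys} becomes
\begin{equation}\label{slow}
x'=f,\qquad s'=-qg,\qquad z=\delta s^{-1/q}.
\end{equation}
Where $s$ is bounded away from $0$, this system is $C^r$ in $(x,s,\delta)$. For $\delta=0$ it has an orbit from $(x_0,0)$ to $(p_0(x_0),0)$ that lies in $s>0$ between its endpoints and is transverse to $s=0$ at both. For small $s_1>0$ this orbit crosses $s=s_1$ exactly twice, transversally. The transition $M(x,\delta)$ from the first crossing to the second is therefore a $C^r$ family of local diffeomorphisms.

\subsection{Passage through the corners}
Near either endpoint $g\neq0$ for $0\le z\le z_0$. Writing $y$ for the slow variable, we find that the orbits are those of
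\begin{equation}\label{corner}
\dot y=sK(y,s,z),\qquad \dot s=s,\qquad \dot z=-z/q,
\end{equation}
where $K=-(f/qg)(y,z,sz^q)$. Let $D(x,\delta)$ be the value of $y$ at $s=s_1$ on the orbit in $sz^q=\epsilon$ that has $y=x$ at $z=z_0$. We call $D$ the \emph{corner map} of $K$. If $D^-$ and $D^+$ are the corner maps at the entry and at the exit, then
\begin{equation}\label{dec}
p=(D^+)^{-1}\circ M\circ D^- .
\end{equation}

As $\delta\to0$, the initial value of $s$ tends to $0$. Also $K$ and its $y$-derivatives of order at most $r$ converge boundedly to their values at $z=0$, uniformly for $s$ away from $0$. Gronwall's inequality, applied to the variational equations, gives
\begin{equation}\label{conv}
D(\cdot,\delta)\to D_0\quad\text{in }C^r,
\end{equation}
where $D_0$ is the transition from $s=0$ to $s=s_1$ for $dy/ds=K(y,s,0)$. Since $z$ is monotone in the corners and small between them, conclusion (1) of Theorem \ref{th:main} follows.

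Decreasing $s_1$ or $z_0$ only composes $D$ with a regular transition map, as smooth in $(x,\delta)$ as $K$ is. In the case of $z_0$, this map depends on $(x,\epsilon)$ and is the identity for $\epsilon=0$.

\subsection{The case $m=1$}
Here we use the variable $s=\epsilon\log(z_0/z)$, as in \cite{hsu}. The preceding discussion applies with $q=1$, $\delta=\epsilon$ and $z=z_0e^{-s/\epsilon}$. It remains to show that $D$ is $C^r$ up to $\epsilon=0$.

We adjoin the argument $\epsilon$ of $f$ and $g$ to $y$ as a constant component. The corner equation is then $dy/ds=K(y,z_0e^{-s/\epsilon})$, $y(0)=x$. Let $Y(u,x,\epsilon)=y(\epsilon u)$. Variation of constants gives
\begin{equation}\label{transport}
\partial_\epsilon D=\partial_xD\cdot Z,\qquad
Z=z_0\int_0^{s_1/\epsilon}(\partial_xY)^{-1}K_z(Y,z_0e^{-u})\,ue^{-u}\,du .
\end{equation}
For fixed $u$, $Y$ is the time-one map of $dy/d\sigma=(\epsilon u)K(y,z_0e^{-u\sigma})$. It is therefore a $C^r$ function of $(x,\epsilon u)$, with bounds independent of $u$.

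Hence the derivatives in $(x,\epsilon)$ of order at most $r-1$ of the integrand are continuous up to $\epsilon=0$ and are $O((1+u)^re^{-u})$. The terms produced by differentiating the upper limit are exponentially small. So the derivatives of $Z$ of order at most $r-1$ converge uniformly as $\epsilon\to0$.

By \eqref{conv}, \eqref{transport} and induction on $b$, so does $\partial_x^\alpha\partial_\epsilon^bD$ for $|\alpha|+b\le r$. Thus $D$ is $C^r$, and by \eqref{dec} so is $p$. From now on $m\ge2$.

\section{Passage by the saddles: analytic systems}\label{sec:an}

In this section $K$ is holomorphic and bounded for $|y-x_*|<4d$, $|s|<d$, $|z|<2z_0$. Constants depend only on $q$, $d$, $z_0$, the bound for $K$ and, once it is chosen, $s_1$.

\subsection{Normal form}

\begin{prop}\label{prop:nf}
There are $s_2,c,C>0$ with the following property. For each $\nu\ge2$, a holomorphic substitution $y=\Theta_\nu(\bar y,s,z)$, defined for
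\[
|\bar y-x_*|<2d,\quad |s|<s_2,\quad |z|<2z_0,\quad |sz^q|<c/\nu,
\]
converts the first equation of \eqref{corner} to
\[
\dot{\bar y}=\epsilon a_\nu(\bar y,\epsilon)+\epsilon^\nu b_\nu(\bar y,s,z),\qquad \epsilon=sz^q,
\]
with $|\Theta_\nu-\bar y|\le C|s|$, $|a_\nu|\le C$ and $|b_\nu|\le C(C\nu)^{\nu-1}$. Moreover $\Theta_{\nu+1}\equiv\Theta_\nu$ and $\epsilon a_{\nu+1}\equiv\epsilon a_\nu$ modulo $\epsilon^\nu$, and $a_\nu(y,0)=\partial_z^qK(y,0,0)/q!$.
\end{prop}

\begin{proof}
Let $\mathcal L=s\partial_s-\frac1qz\partial_z$. We first find $H=\sum_{j<q}H_j(\bar y,s)z^j$ with
\[
\mathcal LH-sK(H,s,z)=O(z^q).
\]
Let $H_0$ solve $\partial_sH_0=K(H_0,s,0)$, $H_0(\bar y,0)=\bar y$. For $0<j<q$ we need
\[
(s\partial_s-j/q)H_j=s\big(K_y(H_0,s,0)H_j+F_j\big),
\]
where $F_j$ is determined by $H_0,\dots,H_{j-1}$. The corresponding integral equation
\[
H_j(s)=s\int_0^1u^{-j/q}(K_yH_j+F_j)(us)\,du
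\]
is solved by contraction for $|\bar y-x_*|<3d$ and $|s|<s_2$, with $s_2$ small. Then $H=\bar y+O(s)$, and $\mathcal LH-sK(H,s,z)$ is divisible by $sz^q$. So $y=H$ gives $\dot{\bar y}=\epsilon b_1$, with $b_1$ bounded by some $\mu>0$ and $b_1(y,0,0)=\partial_z^qK(y,0,0)/q!$. Put $a_1=0$.

Now suppose that $\dot y=\epsilon G_l$, with $G_l=a_l+\epsilon^{l-1}b_l$. The circle action $(s,z)\mapsto(e^{\mathrm iq\vartheta}s,e^{-\mathrm i\vartheta}z)$ preserves our domains and has generator $\mathrm iq\mathcal L$. The average $\langle b_l\rangle$ under this action is a function of $(y,\epsilon)$. The function
\[
\varphi_l=\frac{\mathrm iq}{2\pi}\int_0^{2\pi}\vartheta\,(b_l-\langle b_l\rangle)(y,e^{\mathrm iq\vartheta}s,e^{-\mathrm i\vartheta}z)\,d\vartheta
\]
satisfies $\mathcal L\varphi_l=b_l-\langle b_l\rangle$ and $\sup|\varphi_l|\le2\pi q\sup|b_l|$. It is real if $b_l$ is. The substitution $y=\bar y+\epsilon^l\varphi_l(\bar y,s,z)$ gives a system of the same form, with $a_{l+1}=a_l+\epsilon^{l-1}\langle b_l\rangle$ and
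\begin{equation}\label{step}
b_{l+1}=(1+\epsilon^l\partial_y\varphi_l)^{-1}\Big[\int_0^1\partial_yG_l(\bar y+\sigma\epsilon^l\varphi_l)\,d\sigma\;\varphi_l-\partial_y\varphi_l\,a_{l+1}\Big].
\end{equation}
This construction does not involve $\nu$, which gives the congruences.

For the bounds, fix $\nu$. Let $\|\cdot\|_l$ be the supremum over $|y-x_*|<d(3-l/\nu)$, with $(s,z)$ as in the statement. Put $C_1=32\pi q\mu/d$, and take $c$ so small that $C_1c\le\frac12$. We claim that $\|b_l\|_l\le\mu(C_1\nu)^{l-1}$ for $l\le\nu$.

If this holds up to the index $l$, then $\|\epsilon^{l-1}b_l\|_l\le2^{1-l}\mu$, and likewise for smaller indices. Hence $G_l$ and $a_{l+1}$ are bounded by $2\mu$, and $\|\epsilon^l\varphi_l\|_l\le d/4\nu$. By Cauchy's estimate, each $y$-derivative in \eqref{step} costs at most a factor $2\nu/d$. Thus $\|b_{l+1}\|_{l+1}\le C_1\nu\|b_l\|_l$, which proves the claim.

Let $\Theta_\nu$ be the composition of $H$ and the first $\nu-1$ substitutions. Their displacements sum to $O(|\epsilon|)$, so $\Theta_\nu-\bar y=O(s)$ uniformly in $\nu$.
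\end{proof}

\subsection{Integration}
Fix $s_1<s_2$ so small that the maps $\Theta_\nu$ are uniformly close to the identity for $|s|\le s_1$. With $\exp(ta_\nu)$ denoting the flow of $a_\nu(\cdot,\epsilon)$, define
\begin{gather*}
A_\nu(x,\epsilon)=\exp\big(\epsilon\log(s_1z_0^q)\,a_\nu\big)\,\Theta_\nu^{-1}(x,\epsilon z_0^{-q},z_0),\\
B_\nu(y,\delta)=\Theta_\nu(y,s_1,\delta s_1^{-1/q}),
\end{gather*}
and, with $v$ as an independent variable,
\begin{equation}\label{Dnu}
\tilde D_\nu(x,\delta,v)=B_\nu\circ\exp(-va_\nu)\circ A_\nu .
\end{equation}

\begin{prop}\label{prop:int}
For smaller $c$ and larger $C$, the maps $\tilde D_\nu$ are holomorphic and uniformly bounded for $|x-x_*|<c$, $|v|<c$, $|\delta|^q<c/\nu$. They satisfy $\tilde D_\nu(x,0,0)=D_0(x)$ and $\tilde D_{\nu+1}\equiv\tilde D_\nu$ modulo $\epsilon^{\nu-1}$. If in addition $\delta\in\Sigma$, then
\[
|D(x,\delta)-\tilde D_\nu(x,\delta,\epsilon\log\epsilon)|\le C(C\nu|\epsilon|)^{\nu-1}.
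\]
\end{prop}

\begin{proof}
Only the last assertion needs proof. Integrate along the segment from $0$ to $t_*=\log(s_1z_0^q/\epsilon)$. On this segment $|s|\le s_1$ and $|z|\le z_0$. If $b_\nu$ is dropped, the result is the flow of $a_\nu$ for the time $\epsilon t_*=\epsilon\log(s_1z_0^q)-v$, which is \eqref{Dnu}. Since $\epsilon t_*$ is small, Gronwall's inequality bounds the effect of $b_\nu$ by $C|\epsilon|^\nu|t_*|\sup|b_\nu|$.
\end{proof}

\subsection{Proof of the estimate in Theorem \ref{th:an}}
Decrease $z_0$ so that the above applies at both corners. Cauchy's estimate in the variables $(x,\nu^{1/q}\delta,v)$ shows that, after $c$ is decreased, the $\tilde D_\nu^\pm$ are uniformly close to $D_0^\pm$. Therefore
\[
\tilde p_\nu=(\tilde D_\nu^+)^{-1}\circ M\circ\tilde D_\nu^-
\]
is holomorphic and uniformly bounded on a domain of the same form. It approximates $p$ within $C(C\nu|\epsilon|)^{\nu-1}$, and $\tilde p_{\nu+1}\equiv\tilde p_\nu$ modulo $\epsilon^{\nu-1}$. For $i<q(\nu-1)$, the coefficient $c_i(x_0,v)$ of $\delta^i$ in $\tilde p_\nu$ is thus independent of $\nu$, and $|c_i|\le C(\nu/c)^{i/q}$.

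Given $I\ge1$, take $\nu=\lceil I/q\rceil+1$. Then $\nu^{I/q}\le C^{I+1}\Gamma(1+I/q)$. Taking $I=i+1$ gives $|c_i|\le C^{i+1}\Gamma(1+i/q)$. We also have
\[
\Big|p-\sum_{i<I}c_i(x_0,\epsilon\log\epsilon)\delta^i\Big|\le C^{I+1}(\nu|\epsilon|)^{I/q}.
\]
When $\nu|\epsilon|$ is less than a small constant, this follows from the approximation by $\tilde p_\nu$ and Cauchy's bound for its Taylor remainder. Otherwise each term on the left satisfies such a bound separately.

The Borel--Ritt theorem for Gevrey series \cite{balser} says that a series whose coefficients lie in a Banach space and obey these bounds is the expansion, in the sense of \eqref{gev}, of a holomorphic function on any sector of opening less than $\pi/q$. Let $\bar p(x_0,\delta,v)$ be such a function. The difference $E(x_0,\delta)=p-\bar p(x_0,\delta,\epsilon\log\epsilon)$ is bounded by the right side of \eqref{gev} for every $I$. So $\tilde p=\bar p+E$ has the required properties. \qed

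\section{Finite differentiability}\label{sec:fin}

Let $K$ be $C^r$, $r\ge1$. Put $\rho=\epsilon^{1/m}$ and $\theta=\delta+|v|$. Thus $\theta\asymp|v|$ if $q=1$, and $\theta\asymp\delta$ otherwise. From the definitions,
\begin{equation}\label{gauges}
\begin{gathered}
\theta^r+\rho^{r+1}=O(\phi_r),\qquad \phi_r=O(\theta),\\
\theta|\log\rho|=o(\rho),\qquad \phi_{r-1}=O(\phi_r/\delta).
\end{gathered}
\end{equation}

\subsection{Admissible families}
Fix a base point $x_*$ and put $\xi=x-x_*$. We write $E(x,\delta)=O_*(\psi)$ if, for every $C$,
\[
\partial_x^\alpha(\delta\partial_\delta)^bE=O(\psi\,\theta^{-|\alpha|})\quad\text{for }|\alpha|+b\le r,\ |\xi|\le C\theta .
\]
We define $o_*$ in the same way. The functions $\xi$, $\delta$ and $v$ are $O_*(\theta)$. By the chain rule,
\begin{equation}\label{chain}
u=O_*(\theta),\quad |\partial^\beta h(u)|\le\psi\,\theta^{-|\beta|}\ \ (|\beta|\le r)\quad\Longrightarrow\quad h(u)=O_*(\psi).
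\end{equation}

A family $F(x,\delta)$ of diffeomorphisms is \emph{admissible at $x_*$} if
\[
F=T(\xi,\delta,v)+o_*(\phi_r)
\]
for an analytic germ $T$ with $\partial_\xi T(0)$ invertible. All estimates in this section are uniform for $x_*$ in a compact set. This includes bounds for $T$ and $(\partial_\xi T)^{-1}$ on a fixed complex neighborhood of $0$.

\begin{lem}\label{lem:adm}
A family that is $C^r$ in $(x,\delta)$ up to $\delta=0$ is admissible, with a germ independent of $v$. Compositions and inverses of admissible families are admissible at the corresponding base points. Their germs are obtained by composition and inversion.
\end{lem}

\begin{proof}
The Taylor remainder of a $C^r$ map is $o_*(\theta^r)$ by \eqref{chain}. This proves the first assertion.

Let $F_l=T_l+E_l$ for $l=1,2$, with $F_2$ admissible at $T_1(0)$. Since $\phi_r=O(\theta)$, we have $F_1-T_1(0)=O_*(\theta)$. So $E_2\circ F_1=o_*(\phi_r)$ by \eqref{chain}. Also $T_2\circ F_1-T_2\circ T_1=O_*(1)E_1$. This proves the assertion about compositions.

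To invert $F$, we compose with $T^{-1}$ and reduce to solving $\xi+E(\xi,\delta)=\xi'$, where $E=o_*(\phi_r)$. In the variables $(\xi/\theta,\log\delta)$ this map is $C^r$-close to the identity on every ball. Its inverse is therefore $O_*(\theta)$, and then $\xi=\xi'-E=\xi'+o_*(\phi_r)$.
\end{proof}

The next lemma is the source of the exponent $(r+1)/m$. Let $\omega$ denote a bounded nondecreasing function with $\omega(0+)=0$. Let
\[
\mathcal C=\{(\xi,w,t):0<t\le t_1,\ w\ge0,\ \max(|\xi|,w)\le\min(t,c)\}.
\]

\begin{lem}\label{lem:int}
Let $\gamma=q$ or $\gamma=1/q$, and let $\kappa=\rho^{1+\gamma}$, so that $\kappa=\epsilon$ or $\kappa=\delta$. Suppose that $\Phi$ is $C^r$ on $\mathcal C$ and that
\begin{equation}\label{symbol}
|\partial^\beta\Phi|\le\omega(t)\,t^{r-|\beta|}\quad\text{for }|\beta|\le r.
\end{equation}
Then there is a polynomial $Q$ such that
\[
\int_\rho^{t_1}\Phi(\xi,\kappa t^{-\gamma},t)\,dt=Q(\xi,\kappa)+o_*(\phi_r).
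\]
If $\Phi$ vanishes for $w=0$, then $Q$ vanishes for $\kappa=0$.
\end{lem}

\begin{proof}
On the path of integration, $w=\kappa t^{-\gamma}\le\rho\le t$, with equality at the lower limit. Apply $\partial_\xi^\alpha(\delta\partial_\delta)^b$ to the integral. By \eqref{symbol}, the terms that come from differentiating the lower limit are $O(\omega(\rho)\rho^{r+1-|\alpha|})$, which is acceptable. We may therefore treat the lower limit as a constant when differentiating.

Expand $\Phi$ in $(\xi,w)$ to order $r$. The term in $\xi^\alpha w^b$ contributes $\xi^\alpha\kappa^b$ times the integral of a function that is $O(\omega(t)t^{e-1})$, where
\[
e=r+1-|\alpha|-(1+\gamma)b .
\]
Also
\[
\xi^\alpha\kappa^b=O_*\big((\theta/\rho)^{|\alpha|}\rho^{r+1-e}\big).
\]
There are three cases.
\begin{itemize}
\item If $e>0$, we extend the integral to $t=0$ and put the resulting monomial in $Q$. The integral changes by $o(\rho^e)$.
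\item If $e<0$, the whole integral is $o(\rho^e)$.
\item If $e=0$, the integral is $o(|\log\rho|)$. When $\alpha\ne0$, the factor $\theta/\rho$ absorbs the logarithm. When $\alpha=0$, $m$ divides $r+1$, and $\phi_r$ contains the logarithm.
\end{itemize}
In each case the error is $o_*(\phi_r)$.

Let $\Phi_1$ be the Taylor remainder. Let $\Omega(t,\delta)$ be the oscillation of the derivatives of $\Phi$ of order $r$ in $(\xi,w)$ over the set $|\xi|\le C\theta$, $0\le w\le\kappa t^{-\gamma}$. Then $\Omega\le2\omega(t)$, and $\Omega\to0$ as $\delta\to0$, uniformly for $t$ away from $0$. For $|\alpha|+b\le r$,
\[
\theta^{|\alpha|}\,|\partial_\xi^\alpha(w\partial_w)^b\Phi_1|\le C\,\Omega\,(\theta^r+\kappa^rt^{-\gamma r}).
\]
The first term integrates to $o(\theta^r)$. If $\gamma r<1$, the second integrates to $o(\kappa^r)$ by dominated convergence. If $\gamma r\ge1$, it is covered by the cases $e\le0$ above, with $\alpha=0$ and $b=r$. By \eqref{gauges}, all these errors are $o(\phi_r)$.
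\end{proof}

\subsection{Comparison with the Taylor polynomial}

\begin{prop}\label{prop:adm}
The corner map $D$ is admissible at every $x_*$. Its germ satisfies
\begin{equation}\label{W}
\partial_vT=-\partial_\xi T\cdot W(\xi,\epsilon)
\end{equation}
for an analytic $W$. If $r\ge q$, then $W(0,0)=\partial_z^qK(x_*,0,0)/q!$.
\end{prop}

\begin{proof}
Let $P$ be the Taylor polynomial of $K$ of degree $r$ at $(x_*,0,0)$, and let $R=K-P$. By Lemma \ref{lem:adm} we may decrease $s_1$. So we may assume that Proposition \ref{prop:int} applies to $P$ and that the solutions considered below stay in a fixed ball. For large $\nu$, that proposition and Cauchy's estimates show that the corner map $D_P$ of $P$ is admissible, with germ $\tilde D_\nu$.

Let $Y^0(x,s,z)$ be the value of $y$ above $(s,z)$ on the orbit of \eqref{corner} that has $y=x$ at $z=z_0$. Define $Y^1(x,s,z)$ likewise, using the orbit that has $y=x$ at $s=s_1$. Let $J^0$ and $J^1$ be the inverses of the corresponding functions for $P$. They are first integrals of the system with $P$. Put
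\[
A^\iota(x,\delta)=J^\iota\big(Y^\iota(x,\rho,\rho),\rho,\rho\big),\qquad \iota=0,1.
\]
The point $(s,z)=(\rho,\rho)$ lies on the curve $sz^q=\epsilon$, so
\begin{equation}\label{match}
A^1\circ D=D_P\circ A^0 .
\end{equation}
Along orbits of \eqref{corner}, $\dot J^\iota=s\,\partial_yJ^\iota R$. Hence
\[
A^0=x+\int_\rho^{z_0}q\,\frac sz\,\partial_yJ^0R\,dz,\qquad
A^1=x-\int_\rho^{s_1}\partial_yJ^1R\,ds,
\]
where the integrands are evaluated at $(Y^\iota(x,s,z),s,z)$ with $sz^q=\epsilon$.

These integrals have the form treated in Lemma \ref{lem:int}. For $\iota=0$ we take $(w,t)=(s,z)$, $\gamma=q$ and $\xi=x-x_*$. For $\iota=1$ we take $(w,t)=(z,s)$, $\gamma=1/q$ and $\xi=x-D_0(x_*)$. We must verify \eqref{symbol}.

For fixed $t$, the functions $Y^0$ and $Y^1$ are obtained by solving, respectively,
\begin{align*}
dy/d\sigma&=wK(y,w\sigma,t\sigma^{-1/q}), && (t/z_0)^q\le\sigma\le1,\\
dy/d\sigma&=K(y,\sigma,w(t/\sigma)^{1/q}), && t\le\sigma\le s_1 .
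\end{align*}
The intervals are bounded, and the right sides are bounded in $C^r$ as functions of $(y,w)$. So the derivatives of $Y^\iota$ in $(\xi,w)$ of order at most $r$ are bounded uniformly in $t$, and so is $(\partial_\xi Y^\iota)^{-1}$. At $\xi=w=0$ we have $Y^\iota-x_*=O(t)$. Derivatives in $t$ are given by the invariance equations
\[
t\partial_tY^0=qw(\partial_wY^0-K),\qquad t\partial_tY^1=\tfrac1qw\,\partial_wY^1+tK .
\]
Induction on the number of $t$-derivatives now gives
\[
|\partial^\beta(Y^\iota-x_*)|\le Ct^{1-|\beta|}\quad\text{on }\mathcal C,\quad|\beta|\le r .
\]

In the same way, all derivatives of $J^\iota$ in $(y,w)$ are bounded, and so is $(\partial_yJ^\iota)^{-1}$. The equations
\[
t\partial_tJ^0=qw(\partial_wJ^0+\partial_yJ^0P),\qquad t\partial_tJ^1=\tfrac1qw\,\partial_wJ^1-t\,\partial_yJ^1P
\]
show that these derivatives remain bounded when powers of $t\partial_t$ are applied.

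Finally, the point $(Y^\iota,s,z)$ is within $Ct$ of $(x_*,0,0)$. At such points Taylor's theorem gives $|\partial^\beta R|\le\omega(t)t^{r-|\beta|}$. The chain and product rules now yield \eqref{symbol}. The integrands and their derivatives depend continuously on $x_*$ for $t>0$, so the estimates of Lemma \ref{lem:int} are uniform in $x_*$.

Thus $A^0$ and $A^1$ equal polynomials $T^0(\xi,\epsilon)$ and $T^1(\xi,\delta)$, up to $o_*(\phi_r)$, and $T^0(\xi,0)=x_*+\xi$. The matrix $\partial_\xi T^1(0)$ is the limit of $\partial_xA^1$, whose inverse is bounded. So both families are admissible. Letting $\delta\to0$ in \eqref{match} shows that the base points correspond. By Lemma \ref{lem:adm}, $D$ is admissible with germ
\[
T=(T^1)^{-1}\circ B_\nu\circ\exp(-va_\nu)\circ A_\nu\circ T^0 .
\]
This gives \eqref{W}, where $W$ is the pullback of $a_\nu$ by $A_\nu\circ T^0$. The value of $W(0,0)$ comes from Proposition \ref{prop:nf}.
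\end{proof}

\subsection{Proof of the expansion in Theorem \ref{th:exp}}
By \eqref{dec}, Lemma \ref{lem:adm} and Proposition \ref{prop:adm}, $p$ is admissible at each point of $I_0$. Put $\xi=0$ and discard the monomials of $T$ that are $o(\phi_r)$. This gives \eqref{exp} for $\alpha=0$, with bounded coefficients. They are continuous, because each in turn is a uniform limit of continuous functions.

The tangent map $(x,\eta)\mapsto(D,\partial_xD\,\eta)$ is the corner map of the $C^{r-1}$ function $(K,\partial_yK\,\eta)$. We take tangent maps $a$ times in \eqref{dec} and apply the same argument with $r-a$ in place of $r$. This gives an expansion of $\partial^\alpha p$, $|\alpha|=a<r$, with continuous coefficients $c^\alpha_{ij}$ indexed by $\Lambda_{r-a}$. For $a=r$ the required statement follows from \eqref{conv}. Integrating these expansions along segments in $I_0$ and comparing coefficients, we obtain $c^\alpha_{ij}=\partial^\alpha c_{ij}$. \qed

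\medskip
The same proof gives \eqref{exp} for $D$, with coefficients that we call $d_{ij}$. Suppose that $\phi_r=O(\delta^N)$. Then $\phi_{r-a}=O(\delta^{N-a})$ by \eqref{gauges}, so
\begin{equation}\label{crude}
d_{ij}\in C^{N-i-qj}\quad\text{for }i+qj\le N .
\end{equation}
Moreover, $T$ and $\partial_\xi T$ at $\xi=0$ agree with $D$ and $\partial_xD$ at $x_*$ up to $o(\delta^N)$ and $o(\delta^{N-1})$, respectively. Let $V_l(x_*)$ be the coefficient of $\epsilon^l$ in $W(0,\epsilon)$. Then \eqref{W} gives
\begin{equation}\label{rec}
(j+1)\,d_{i,j+1}=-\sum_{0\le ql\le i}\partial_xd_{i-ql,j}\,V_l\quad\text{for }i+q(j+1)\le N .
\end{equation}
Since $\partial_xd_{00}$ is invertible, the equations with $j=0$ and $i=ql$ determine the $V_l$ successively.

\subsection{Proof of Theorem \ref{th:main}(2) for $m\ge2$}
Let $r=r(m,N)$. We claim that there are functions $d_{ij}\in C^{N-i-j}$, $i+j\le N$, such that for $|\alpha|+b\le N$,
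\begin{equation}\label{claim}
(\delta\partial_\delta)^b\Big(\partial_x^\alpha D-\sum_{i+j\le N-|\alpha|}\partial^\alpha d_{ij}\,\delta^iv^j\Big)=o(\theta^{N-|\alpha|}).
\end{equation}

If $q=1$, then $r=2N-1$ and $\phi_r=\epsilon^N|\log\epsilon|=O(\theta^N)$. For $1\le a\le N$ we have $\phi_{r-a}=O(\epsilon^{N-a})$. So the expansion of $D$ supplies every $d_{ij}$ except $d_{N0}$, with the required smoothness. We set $d_{N0}=0$, and \eqref{claim} follows.

If $q\ge2$, let $k=\lfloor N/q\rfloor$. When $k=0$ we have $\phi_r=\delta^N$. When $k\ge1$ we have $r=N+k+q-2$, so that $(r+1)/m>N/q$. In both cases $\phi_r=O(\delta^N)$. We replace $d_{ij}$ by $0$ when $i+qj>N$. It remains only to improve \eqref{crude} to $d_{ij}\in C^{N-i-j}$ for $j\ge1$.

Let $0\le l<k$ and $a=N-ql-1$. Then
\[
r-a+1=k+q+ql\ge m(l+1).
\]
Hence $\phi_{r-a}=O(\epsilon^{l+1}|\log\epsilon|)$, so $(ql,1)\in\Lambda_{r-a}$ and $d_{ql,1}\in C^{N-ql-1}$. By \eqref{rec} with $j=0$ and induction on $l$, we get $V_l\in C^{N-ql-1}$. By \eqref{rec} and induction on $j$, starting from \eqref{crude} for $j=0$, we get $d_{ij}\in C^{N-i-j}$. This proves the claim.

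Whitney's extension theorem \cite{whitney}, applied to a ball in $\{\delta=v=0\}$, says that such functions $d_{ij}$ are the Taylor coefficients in $(\delta,v)$ of a $C^N$ function $\bar D(x,\delta,v)$. By \eqref{claim} and Taylor's theorem, $E=D-\bar D(x,\delta,\epsilon\log\epsilon)$ satisfies
\[
\partial_x^\alpha(\delta\partial_\delta)^bE=o(\theta^{N-|\alpha|}),\qquad|\alpha|+b\le N .
\]

If $q\ge2$, this says that $E$, extended by zero, is a $C^N$ function of $(x,\delta)$. If $q=1$, we regard $E$ as a function of $(x,v)$ for $v<0$. Since
\[
v\partial_v=\frac{\log\epsilon}{1+\log\epsilon}\,\epsilon\partial_\epsilon ,
\]
we have $\partial_x^\alpha\partial_v^bE=o(|v|^{N-|\alpha|-b})$, and again the extension by zero is $C^N$.

In both cases $\tilde D=\bar D+E$ is a $C^N$ function of $(x,\delta,v)$ that represents $D$. Take $\tilde p=(\tilde D^+)^{-1}\circ M\circ\tilde D^-$. \qed

\subsection{Proof of Theorem \ref{th:smooth}}
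Now \eqref{exp} holds for every $r$. By Borel's theorem there is a $C^\infty$ function $\bar p$ with Taylor series $\hat p$. The difference $p-\bar p(x_0,\delta,\epsilon\log\epsilon)$ and all its derivatives are flat at $\delta=0$. Adding it to $\bar p$ gives a smooth $\tilde p$.

The relations \eqref{rec} hold for all $i$ and $j$. They say that the formal expansion of each corner map satisfies $\partial_v\hat D=-\partial_x\hat D\cdot V$, where $V=\sum V_l\epsilon^l$. Equivalently, $\hat D=\hat D|_{v=0}\circ\exp(-vV)$. Substituting in \eqref{dec} gives the formula for $\hat p$, and Proposition \ref{prop:adm} gives $V_0$.

Uniqueness of the expansion shows that (1) implies (2). With $\hat p^0=\hat p|_{v=0}$ we have
\[
\sum_ic_{i1}\delta^i=V^+\circ\hat p^0-\partial_x\hat p^0\cdot V^-,
\]
so (2) implies (3). If (3) holds, then $\hat p^0$ conjugates the two flows, and $\hat p$ is independent of $v$. We can then choose $\bar p$ independent of $v$, which gives (1). \qed

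\section{Examples}\label{sec:ex}

\subsection{Loss of derivatives}
Let $g_0$ be smooth and odd, positive for $x>0$, and equal to $1$ for $x\ge1$. Let $\zeta$ be smooth, with $0\le\zeta\le1$, supported in $|x+2|<\frac12$ and equal to $1$ near $-2$. Put $u=x+2$ and
\[
f=1,\qquad g=g_0(x)+\zeta(x)R,\qquad x_0^*=-2 .
\]
Each $R$ below is homogeneous of irrational degree $\varrho>0$. It has H\"older class $C^{\lfloor\varrho\rfloor,\varrho-\lfloor\varrho\rfloor}$ and is smooth where $z,\epsilon>0$, so the orbits we need are unique. We take $z_0$ and $\epsilon$ so small that $\zeta R\le\frac12$. Since $s$ has the same value at both ends of the orbit, $\int g\,dx=0$ along it. Therefore
\begin{equation}\label{pex}
p=-x_0-\int_{x_0}^p\zeta R\,dx .
\end{equation}
For the optimality statement of Theorem \ref{th:main}, we take $r-1+\lambda<\varrho<r=r(m,N)$.

If $m=1$, let $R=|\epsilon|^\varrho$. Then \eqref{pex} shows that $p$ is not $C^N$.

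Let $m\ge2$ and $x_0=-2$. On the support of $\zeta$ we have $q/2\le ds/dx\le q$, so $s\asymp\epsilon+u$ and $z\asymp(\epsilon/(\epsilon+u))^{1/q}$. Consider two choices of $R$.
\begin{enumerate}
\item[(a)] Let $R=|z|^\varrho$ with $\varrho<q$. Then $2-p\asymp\epsilon^{\varrho/q}$.
\item[(b)] Let $R=z^\varrho\chi(u/z)$ for $z>0$ and $R=0$ otherwise, where $\chi\ge0$ is smooth, nonzero and supported in $[1,2]$. Along the orbit $u/z$ increases. While it lies in $[1,2]$, we have $u\asymp z\asymp\rho$ and $\frac{d}{du}(u/z)\asymp1/\rho$. Hence $2-p\asymp\epsilon^{(\varrho+1)/m}$.
\end{enumerate}
In both cases $2-p\asymp\epsilon^\beta$ with $\beta$ irrational. So no polynomial in $(\delta,v)$ approximates $p$ within $o(\epsilon^\beta)$.

Taking $\varrho$ slightly larger than $r$, in (a) if $r<q$ and in (b) otherwise, proves the last assertion of Theorem \ref{th:exp}. A $C^N$ function $\tilde p$ would give a polynomial approximation within $o(\theta^N)$, which is impossible when $\beta<N/q$. This proves the optimality of $r(m,N)$ for $N<q$, by (a), and for $q=1$, by (b).

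There remains the case $N\ge q\ge2$. Let $k=\lfloor N/q\rfloor$ and $\mu=\varrho-qk>0$, and take
\[
R=z^{qk}(u^2+z^2)^{\mu/2}.
\]
For $x_0$ slightly larger than $-2$, the system is smooth near the singular orbit, so Theorem \ref{th:smooth} applies. At the exit $K$ is constant, and $V^+=0$. At the entry $K$ is analytic, and
\[
K=\frac1{q(1-R)}=\frac1q+\frac1q\,z^{qk}(y+2)^\mu+O(z^{qk+1}).
\]
We may decrease $z_0$, since this does not change the leading term of $V^-$.

In the proof of Proposition \ref{prop:nf} we now have $H=\bar y+s/q$ and
\[
\epsilon b_1=\tfrac1q\,sz^{qk}(\bar y+2+s/q)^\mu+O(z^{qk+1}).
\]
By \eqref{step}, $\epsilon^lb_l=O(z^{2qk})$ for $l\ge2$. Hence
\[
a_\nu=\frac{q^{-k}}{(k-1)!}\,\epsilon^{k-1}\,\partial_y^{k-1}(y+2)^\mu+O(\epsilon^k).
\]
By \eqref{Dnu}, $V^-$ has the same leading term. Since $p_0'=-1$, we obtain
\[
c_{q(k-1),1}(x_0)=C(x_0+2)^{\mu-k+1},\qquad C\neq0 .
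\]
If $\tilde p$ were $C^N$, then, because $qk\le N$, this would be its Taylor coefficient of $\delta^{q(k-1)}v$. It would therefore extend to a $C^{N-q(k-1)-1}$ function near $x_0=-2$. But the exponent $\mu-k+1$ is irrational, and
\[
\mu-k+1<r-qk-k+1=N-q(k-1)-1 .
\]
This contradiction completes the proof of Theorem \ref{th:main}.

\subsection{A divergent expansion}
We prove the last part of Theorem \ref{th:an}. Replacing $z^q$ by $z$ reduces \eqref{airy} to the case $m=2$, namely $\dot x=\epsilon$, $\dot z=(x+z)z^2$. This system belongs to the family used in \cite{ds} to exhibit a logarithmic term. Condition \eqref{signs} means that $x_0<-z_0$. Put $u_0=1/z_0$.

The function $y=x^2/2+\epsilon/z$ satisfies $dy/dx=-z$. So the orbits solve the Riccati equation $\epsilon\,dx/dy=x^2/2-y$. The associated linear equation $2\epsilon^2\psi''=y\psi$ has Airy function solutions \cite{olver}
\[
\psi_\pm=y^{-1/4}\exp\Big(\pm\frac{\sqrt2\,y^{3/2}}{3\epsilon}\Big)\,h_\pm(\epsilon y^{-3/2}),\qquad y>0.
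\]
Here $h_\pm$ are smooth up to $0$, $h_\pm(0)=1$, and the Taylor series of $h_+$ and $h_-$ differ by a change of sign of the argument. The Wronskian is $\psi_+\psi_-'-\psi_-\psi_+'=-\sqrt2/\epsilon$.

Along orbits, both functions $\ell_\pm=x\psi_\pm+2\epsilon\psi_\pm'$ satisfy $d\ell/dy=x\ell/2\epsilon$. So $\ell_+/\ell_-$ is a first integral. On $z=z_0$ we have $y=x^2/2+\epsilon u_0$ and
\[
\ell_\pm/\psi_\pm=x\pm\sqrt{2y}-\epsilon/2y+O(\epsilon^2).
\]
One of these two quantities is $2x+O(\epsilon)$, and the other is $-\epsilon(1+u_0x)/x^2+O(\epsilon^2)$. Therefore $\epsilon\log|\ell_+/\ell_-|$ equals $F_-(x,\epsilon)+v$ at the entry and $F_+(x,\epsilon)-v$ at the exit. The functions $F_\pm$ are smooth, and $F_\pm(x,0)=|x|^3/3$. It follows that $\hat p$ is determined by $\hat F_+(\hat p,\epsilon)=\hat F_-(x_0,\epsilon)+2v$, where hats denote Taylor series. In particular,
\begin{equation}\label{pv}
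\partial_v\hat p=2/\partial_x\hat F_+(\hat p,\epsilon).
\end{equation}

Let $\Pi=\psi_+\psi_-$. Using $\Pi''=2\psi_+'\psi_-'+y\Pi/\epsilon^2$, we find on $z=z_0$ that
\[
\ell_+\ell_-=-2\epsilon G,\qquad G=u_0\Pi-x\Pi'-\epsilon\Pi''.
\]
At fixed $y$, the Wronskian gives $\partial_x\log|\ell_+/\ell_-|=\sqrt2/(\epsilon G)$. Because $\ell_+/\ell_-$ is a first integral, the $y$-derivative is $u_0$ times this. Hence
\begin{equation}\label{Fx}
\partial_xF_+=\sqrt2\,(1+u_0x)/G .
\end{equation}

Suppose that $\hat p$ is Gevrey of order $\sigma<1$ in $\epsilon$, that is, $|c_i|\le C^{i+1}i!^\sigma$ on a complex neighborhood. Formal series of this kind are closed under products, composition and inversion, on smaller neighborhoods. Put $v=0$ in \eqref{pv}, compose with the inverse of $\hat p$, use \eqref{Fx}, and substitute $x=\sqrt{2y-2\epsilon u_0}$. We find that $\hat G$, as a series in $\epsilon$ at fixed $y$, is Gevrey of order $\sigma$.

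On the other hand, $\epsilon^2\Pi'''=2y\Pi'+\Pi$. So $\hat\Pi=\sum e_k\epsilon^{2k}y^{-3k-1/2}$, where
\[
e_0=1,\qquad e_{k+1}=\frac{(3k+\frac12)(3k+\frac32)(3k+\frac52)}{6(k+1)}\,e_k .
\]
Thus $e_{k+1}/e_k\asymp(k+1)^2$ and $e_k\ge c^k(2k)!$. The series $\epsilon\hat\Pi''$ is odd in $\epsilon$, and the series for $x$ converges. Therefore the coefficient of $\epsilon^{2k}$ in $\hat G$ is
\[
3\sqrt2\,k\,e_k\,y^{-3k-1}\big(1+O(1/k)\big).
\]
This is not bounded by $C^{2k+1}(2k)!^\sigma$ for any $C$, a contradiction.

Finally, an analytic $\tilde p$ would have Taylor series $\hat p$, which would then be Gevrey of order $0$. So no analytic $\tilde p$ exists. \qed

\end{document}
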